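\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\Tr}{\mathrm{Tr}}
\begin{document}
\title{Entropy bounds for open quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The specific heat of a damped quantum system is the difference of two specific
heats and can be negative. The entropy is a difference of the same kind, and it
is negative in several known models. We prove that this cannot happen if the
bath is harmonic and the coupling is linear in the bath variables. The entropy
is then nonnegative for every system, every set of coupling operators, every
coupling strength, and every temperature. A negative specific heat must
therefore be compensated by entropy that is already present at lower
temperatures. For a damped particle in a smooth confining potential, the entropy
is at least that of the damped harmonic oscillator with the same thermally
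averaged curvature. Both bounds are sharp. They are derived from an exact
inequality for an environment of spins. We also show that attaching a confined
particle to a finite bath raises none of its ordered excitation energies.
\end{abstract}

\maketitle

\section{Introduction}

A quantum system in weak contact with a heat bath is described by its own Gibbs
state, so that neither its entropy nor its specific heat can be negative. At
finite coupling, the thermodynamics is usually based instead on the ratio
\begin{equation}
\label{eq:Z}
Z=\frac{\Tr_\mathrm{S+B}\,e^{-\beta H}}{\Tr_\mathrm{B}\,e^{-\beta H_\mathrm{B}}}\,,
\end{equation}
where $H$ is the Hamiltonian of system plus bath and $H_\mathrm{B}$ that of the
bath. We set $\hbar=k_\mathrm{B}=1$ and $\beta=1/T$. The free energy $F=-T\ln Z$
yields the entropy and the specific heat,
\begin{equation}
\label{eq:SC}
S=-\frac{\partial F}{\partial T}=S_\mathrm{S+B}-S_\mathrm{B}\,,\qquad
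C=T\frac{\partial S}{\partial T}=C_\mathrm{S+B}-C_\mathrm{B}\,.
\end{equation}
Thermodynamic stability does not fix the sign of either difference
\cite{talkn20}.

The specific heat of a free damped particle can indeed be negative
\cite{hangg08}. Ingold, H\"anggi, and Talkner explained this with a bath
consisting of one oscillator, and found only a dip when the particle is
harmonically bound \cite{ingol09}. Later work treated the free particle and the
oscillator for general linear damping \cite{ingol12,spren13,adami14}. These
calculations, like those of the oscillator entropy \cite{ford05,hangg06}, rely
on the total Hamiltonian being quadratic. In other models even the entropy
becomes negative. Examples are a two-level system coupled to the occupation
number of an oscillator \cite{campi09} and a segment of a spin chain
\cite{campi10}. Whether a total entropy stays positive is also debated for the
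Casimir effect \cite{milto17}. Lower bounds valid for arbitrary impurities have
been obtained for certain conformally invariant environments
\cite{fried12,imp26}. We are not aware of such a bound for a general oscillator
bath.

In this paper we consider
\begin{equation}
\label{eq:H}
H=H_\mathrm{S}+H_\mathrm{B}+\sum_{k=1}^N\left(L_kb_k^\dagger+L_k^\dagger b_k\right),
\qquad H_\mathrm{B}=\sum_{k=1}^N\omega_k b_k^\dagger b_k\,,
\end{equation}
with bosonic operators $b_k$ and frequencies $\omega_k>0$. The system operators
$H_\mathrm{S}$ and $L_k$ are arbitrary and need not commute. Any counterterm is
included in $H_\mathrm{S}$. For infinite-dimensional systems we assume that
$e^{-\beta H}$ has finite trace for all $\beta>0$, together with a domain
condition stated in Sec.~\ref{sec:linear}. Our main result is
\begin{equation}
\label{eq:main}
S(T)\geq0\quad\text{for all }T>0\,.
\end{equation}
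It covers the Caldeira-Leggett model with any confining potential, as well as the
spin-boson, Jaynes-Cummings, Dicke, and linear Jahn-Teller models. For a particle
of mass $M$ in a potential $V$ we obtain the stronger bound
\begin{equation}
\label{eq:curv}
S(T)\geq S_\Omega(T)\,,\qquad M\Omega^2=\langle V''(Q)\rangle_T\,,
\end{equation}
where $S_\Omega$ is the entropy of a harmonic oscillator of frequency $\Omega$ in
the same bath.

The tools come from the study of noisy bosonic channels, where thermal states
minimize the output entropy at fixed input entropy. This was shown for one mode
in Ref.~\cite{depal17} and recently for many identical modes in
Refs.~\cite{opena26,beigi26}; see also Ref.~\cite{gao26}. We borrow three ideas
from Beigi and Mehrabi \cite{beigi26}: an oscillator is replaced by many spins,
the spins are removed one at a time by measurements, and the bias of each
measurement is kept track of. Our inequalities (\ref{eq:one}) and
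(\ref{eq:many}) are infinitesimal relatives of their qubit inequalities. We
prove them in full, because a heat bath requires unequal frequencies and an
additional system on which no noise acts. The link to thermodynamics is the
observation that, in a Gibbs state, (\ref{eq:many}) fixes the sign of the
temperature derivative of a free energy.

Section~\ref{sec:spin} treats the spin environment. The bounds (\ref{eq:main})
and (\ref{eq:curv}) are proved in Secs.~\ref{sec:osc} and \ref{sec:anh}.
Section~\ref{sec:dos} contains an independent result on the energy levels.

\section{Spin environment}
\label{sec:spin}

In this section all Hilbert spaces are finite dimensional and all states are
positive definite. We write $\mathcal{S}(\rho)=-\Tr\rho\ln\rho$ and
$D(\rho\|\rho')=\Tr\rho(\ln\rho-\ln\rho')$. The entropy of a spin $1/2$ with a
Bloch vector of length $r$ is denoted by $h(r)$, so that
$h'(r)=-\mathrm{artanh}\,r$. For a spin with Pauli matrices $\sigma^{x,y,z}$ we
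define
\begin{equation}
\mathcal{L}(O)=\tfrac12\left(\sigma^xO\sigma^x+\sigma^yO\sigma^y\right)-O
\end{equation}
and
\begin{equation}
\label{eq:J}
J(\rho)=-\Tr\rho\,\mathcal{L}(\ln\rho)
=\tfrac12\left[D(\rho\|\sigma^x\rho\sigma^x)+D(\rho\|\sigma^y\rho\sigma^y)\right].
\end{equation}
The map $\mathcal{L}$ multiplies $1,\sigma^x,\sigma^y,\sigma^z$ by $0,-1,-1,-2$,
respectively. It is therefore unchanged by a rotation of the axes about $z$.

\subsection{Minimal environment}

Let $\rho$ be a state of one spin and an arbitrary remainder. Fix $a>0$ and put
\begin{equation}
\label{eq:w}
w=\frac{a}{2\sinh a}\,.
\end{equation}
We show that there is a projective measurement of the spin, with probabilities
$p^\pm$ and conditional states $\rho^\pm$ of the remainder, such that
\begin{equation}
\label{eq:one}
\mathcal{S}(\rho)+w\left[J(\rho)-a\langle\sigma^z\rangle\right]
\geq h\!\left(\tanh\frac a2\right)+\sum_\pm p^\pm\mathcal{S}(\rho^\pm)\,.
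\end{equation}

Let $(x,y,z)$ be the Bloch vector of the spin. Rotate the axes about $z$ so that
$x^2=y^2$. After a further rotation by $\pi/2$ if necessary, $X=\sigma^x$
satisfies $J_X\equiv D(\rho\|X\rho X)\leq J(\rho)$. We measure $X$ and abbreviate
$\chi=\mathcal{S}(\rho)-\sum_\pm p^\pm\mathcal{S}(\rho^\pm)$.

For real $s$ introduce
\begin{equation}
\rho(s)=\frac{1+s}{2}\rho+\frac{1-s}{2}X\rho X\,,\qquad f(s)=\Tr|\rho(s)|\,.
\end{equation}
The function $f$ is even and convex, and it equals one in a neighborhood of
$[-1,1]$. Since $\rho(0)$ is the state after the measurement,
\begin{equation}
\chi=h(x)-\left[\mathcal{S}(\rho(0))-\mathcal{S}(\rho)\right]=h(x)-D(\rho\|\rho(0))\,.
\end{equation}
We use Frenkel's formula \cite{frenk23}, which for two density matrices reads
\begin{equation}
D(\rho\|\rho')=\int_{-\infty}^\infty\frac{\mathrm{d}t}{|t|(t-1)^2}\,
\Tr\left[(1-t)\rho+t\rho'\right]_-
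\end{equation}
with $O_-=(|O|-O)/2$. Here $\Tr[\rho(s)]_-=[f(s)-1]/2$. The substitutions $s=1-t$
and $s=1-2t$ give
\begin{equation}
D(\rho\|\rho(0))=\int_1^\infty\!\mathrm{d}s\,\frac{f(s)-1}{s(s^2-1)}\,,\qquad
J_X=\int_1^\infty\!\mathrm{d}s\,\frac{4s\,[f(s)-1]}{(s^2-1)^2}\,,
\end{equation}
and hence
\begin{equation}
\label{eq:kernel}
\chi+wJ_X=h(x)+\int_1^\infty\!\mathrm{d}s\,K(s)[f(s)-1]\,,\qquad
K(s)=\frac{1-(1-4w)s^2}{s(s^2-1)^2}\,.
\end{equation}
The kernel is positive for $1<s<s_0$ and negative for $s>s_0$, where
$s_0=(1-4w)^{-1/2}$ if $4w<1$ and $s_0=\infty$ otherwise.

To control the change of sign, we show that
\begin{equation}
g(s)=\frac{f(s)^2-x^2}{s^2}
\end{equation}
is nonincreasing for $s>0$. Let $\lambda_i$ be the eigenvalues of $\rho(s)$ and
$\epsilon_i=\pm1$ their signs, with $\epsilon_i=1$ if $\lambda_i=0$. Let
$\Sigma=\mathrm{diag}(\epsilon_i)$ in the eigenbasis. We have
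$\Tr\,\Sigma\rho(t)\leq f(t)$ with equality at $t=s$, so this affine function of
$t$ is the tangent to $f$ whenever $f'(s)$ exists. Using
$\rho(0)=[\rho(s)+X\rho(s)X]/2$ and $\sum_j|X_{ij}|^2=1$, we find
\begin{equation}
f-sf'=\Tr\,\Sigma\rho(0)
=\sum_{i,j}|\lambda_i||X_{ij}|^2\frac{1+\epsilon_i\epsilon_j}{2}
\geq\sum_i|\lambda_i|X_{ii}^2\geq\frac{x^2}{f}\,.
\end{equation}
The last step is the Cauchy-Schwarz inequality for
$x=\Tr X\rho(s)=\sum_i\lambda_iX_{ii}$. Thus $g'=2(sff'-f^2+x^2)/s^3\leq0$ almost
everywhere, which suffices because $g$ is locally Lipschitz.

Tracing out the remainder cannot increase the trace norm, and therefore
$g(s)\geq y^2+z^2$. Define $\ell\geq0$ by $\ell^2=g(s_0)$, understood as a limit
if $s_0=\infty$. Then
\begin{equation}
\label{eq:ell}
y^2+z^2\leq\ell^2<g(1)=1-x^2\,.
\end{equation}
We compare with an isolated spin whose Bloch vector is $(x,0,\ell)$. Its function
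$f$ is
\begin{equation}
f_*(s)=\max\left\{1,(x^2+s^2\ell^2)^{1/2}\right\}.
\end{equation}
The monotonicity of $g$, together with $f\geq1$, gives $f\geq f_*$ below $s_0$ and
$f\leq f_*$ above $s_0$. Consequently $K(f-f_*)\geq0$ everywhere, and
(\ref{eq:kernel}) is at least its value for the isolated spin. With
$r^2=x^2+\ell^2$ and $A=2\,\mathrm{artanh}\,r$, that spin has $\chi=h(r)$ and
$J_X=A\ell^2/r$. Hence
\begin{equation}
\chi+wJ_X\geq h(r)+wA\ell^2/r\,.
\end{equation}
Expressions at $r=0$ are defined by continuity.

It remains to minimize over $r$. Since $x^2=y^2$, (\ref{eq:ell}) implies
$\ell^2\geq(r^2+z^2)/2$. Moreover, $Az^2/2r-az\geq-ra^2/2A$. It follows that
\begin{equation}
\label{eq:Phi}
\chi+w(J-az)\geq\Phi(r)\equiv h(r)+\frac{wr}{2}\left(A-\frac{a^2}{A}\right).
\end{equation}
With $h'=-A/2$ and $r\,\mathrm{d}A/\mathrm{d}r=\sinh A$, the derivative is
\begin{equation}
\Phi'(r)=\frac A2\left\{w\left[1+\frac{\sinh A}{A}
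+a^2\frac{\sinh A-A}{A^3}\right]-1\right\}.
\end{equation}
The square bracket increases with $A$, as its power series shows. At $A=a$ it
equals $2\sinh(a)/a=1/w$. Thus $\Phi$ has its global minimum at $A=a$, where it
takes the value $h(\tanh(a/2))$. This proves (\ref{eq:one}).

\subsection{Many spins}

Now let $\rho$ be a state of a system and $n$ spins. Choose any $a_j>0$ and define
$w_j$ by (\ref{eq:w}). Then
\begin{equation}
\label{eq:many}
\mathcal{S}(\rho)+\sum_{j=1}^nw_j\left[J_j(\rho)-a_j\langle\sigma_j^z\rangle\right]
\geq\sum_{j=1}^nh\!\left(\tanh\frac{a_j}{2}\right).
\end{equation}
For $n=0$ this says that $\mathcal{S}\geq0$. For $n\geq1$, apply (\ref{eq:one}) to
spin $n$. Its measurement commutes with $\sigma_j^x$ and $\sigma_j^y$ for $j<n$.
The monotonicity of relative entropy under a measurement therefore gives
$J_j(\rho)\geq\sum_\pm p^\pm J_j(\rho^\pm)$, while $\langle\sigma_j^z\rangle$ is the
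average of its two conditional values. Inserting the induction hypothesis for
$\rho^+$ and $\rho^-$ proves (\ref{eq:many}).

\subsection{Free energy}

We apply (\ref{eq:many}) to the Gibbs state of $H_\mathrm{B}+W$, where now
$H_\mathrm{B}=-\sum_j\omega_j\sigma_j^z/2$ and $W$ contains the system and the
coupling. For this state (\ref{eq:J}) becomes
\begin{equation}
J_j=\beta\langle\mathcal{L}_j(H_\mathrm{B}+W)\rangle
=\beta\omega_j\langle\sigma_j^z\rangle+\beta\langle\mathcal{L}_jW\rangle\,.
\end{equation}
For $a_j=\beta\omega_j$ the polarizations cancel, and the right-hand side of
(\ref{eq:many}) is the entropy of the bath alone. Therefore
\begin{equation}
\label{eq:spinS}
S_\mathrm{S+B}-S_\mathrm{B}\geq-\beta\sum_jw_j\langle\mathcal{L}_jW\rangle\,.
\end{equation}
The left-hand side can be negative. For example, a transverse field increases the
splitting of a single spin and lowers its entropy.

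The right-hand side, however, is exactly the effect of a temperature-dependent
coupling. Let $c_j=(\sigma_j^x+i\sigma_j^y)/2$ and
\begin{equation}
\label{eq:kappa}
\kappa_j=\coth^{1/2}\left(\frac{\beta\omega_j}{2}\right),\qquad\text{so that}\qquad
\frac{\mathrm{d}\ln\kappa_j}{\mathrm{d}T}=\beta w_j\,.
\end{equation}
We call a Hermitian family $W_T$ \emph{admissible} if it is a sum of terms, each
consisting of a temperature-independent system operator times factors
$\kappa_jc_j$ or $\kappa_jc_j^\dagger$ on distinct spins. The map $\mathcal{L}_j$
multiplies such a term by $-1$ if spin $j$ occurs in it, and by $0$ otherwise.
By (\ref{eq:kappa}), $\partial_TW_T=-\beta\sum_jw_j\mathcal{L}_jW_T$. The total
derivative of $F=-T\ln Z$ thus obeys
\begin{equation}
\label{eq:spinF}
\frac{\mathrm{d}F}{\mathrm{d}T}
=-(S_\mathrm{S+B}-S_\mathrm{B})+\langle\partial_TW_T\rangle\leq0
\end{equation}
for every admissible family and any number of spins.

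\section{Oscillator environment}
\label{sec:osc}

A large number of weakly coupled spins acts like an oscillator bath whose spectral
density is reduced by the factor $\tanh(\beta\omega/2)$ \cite{suare91}. The
factors (\ref{eq:kappa}) cancel precisely this reduction. Since (\ref{eq:spinF})
states that $F$ is monotone, we only need the partition functions to converge at
each temperature.

\subsection{From spins to oscillators}

Replace oscillator $k$ by $R$ spins $(k,m)$, $m=1,\dots,R$, with splitting
$\omega_k$. For $\phi=\sum_k(u_kb_k^\dagger+v_kb_k)$ with complex coefficients, put
\begin{equation}
\mathcal{E}_R(\phi)=\prod_{k,m}\left[1+\frac{\kappa_k}{\sqrt R}
\left(u_kc_{km}^\dagger+v_kc_{km}\right)\right],\qquad
\mathcal{E}(\phi)=\frac{e^\phi}{\langle e^\phi\rangle_\mathrm{B}}\,.
\end{equation}
Here $\langle\cdot\rangle_\mathrm{B}$ is the thermal average in the uncoupled bath.
Both operators depend on $T$.

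In imaginary time, $c_{km}$ and $b_k$ both evolve with the factor
$e^{-\omega_k\tau}$. With $n_k=(e^{\beta\omega_k}-1)^{-1}$ one has
$\kappa_k^2\langle c^\dagger c\rangle_\mathrm{B}=n_k$ and
$\kappa_k^2\langle cc^\dagger\rangle_\mathrm{B}=n_k+1$. The two-point functions of
$\kappa_kc_{km}$ and $b_k$ therefore agree. Let $G_k$ be the contribution of mode
$k$ to $\sum_{l<l'}\langle\phi_l(\tau_l)\phi_{l'}(\tau_{l'})\rangle_\mathrm{B}$. The
spins are independent and their odd correlations vanish, so that
\begin{equation}
\label{eq:clt}
\Big\langle\prod_{l=1}^p\mathcal{E}_R(\phi_l)(\tau_l)\Big\rangle_\mathrm{B}
=\prod_k\left[1+\frac{G_k}{R}+O(R^{-2})\right]^R
\longrightarrow e^{\sum_kG_k}
=\Big\langle\prod_{l=1}^p\mathcal{E}(\phi_l)(\tau_l)\Big\rangle_\mathrm{B}
\end{equation}
as $R\to\infty$. The last equality is Wick's theorem. The convergence is locally
uniform in the complex coefficients and hence extends to derivatives with
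respect to them. In particular, all correlation functions of
\begin{equation}
B_k=\frac{\kappa_k}{\sqrt R}\sum_mc_{km}
\end{equation}
and $B_k^\dagger$ converge to those of $b_k$ and $b_k^\dagger$. This is a form of
the quantum central limit theorem \cite{goder89}.

\subsection{Linear coupling}
\label{sec:linear}

Suppose first that the system is finite dimensional. The family
$W_T=H_\mathrm{S}+\sum_k(L_kB_k^\dagger+L_k^\dagger B_k)$ is admissible, so its free
energy $F_R$ is nonincreasing in $T$. Expand its partition function
(\ref{eq:Z}) in the Dyson series in the coupling. By (\ref{eq:clt}), each term
converges to the corresponding term for the Hamiltonian (\ref{eq:H}).

The limit may be exchanged with the sum. In order $p$, a sequence of spin labels
$m_1,\dots,m_p$ contributes only if every label occurs an even number of times.
There are at most $(p-1)!!\,R^{p/2}$ such sequences, and each carries a factor
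$R^{-p/2}$. The ordered time integrals have volume $\beta^p/p!$. The term of order
$p$ is thus bounded by $\Lambda^{p+1}(p-1)!!/p!$ with $\Lambda$ independent of
$R$, and this bound is summable. Hence $F_R(T)\to F(T)$ for every $T$, and $F$ is
nonincreasing.

For an infinite-dimensional system we assume that there are finite-dimensional
system subspaces $\mathcal{H}_1\subset\mathcal{H}_2\subset\dots$ whose product
states with the bath number states span a form core of $H$. This is the usual
condition for the Rayleigh-Ritz method to converge. It holds for a particle in a
continuous confining potential or between hard walls. The compression of $H$ to
$\mathcal{H}_d$ is again of the form (\ref{eq:H}). By the min-max principle its
eigenvalues decrease to those of $H$ as $d\to\infty$, so the partition functions
converge monotonically. Thus $F$ is nonincreasing in this case as well, which
completes the proof of (\ref{eq:main}).

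The bound is attained at every temperature by a system with a single state,
because its coupling merely displaces the oscillators. Neither assumption on the
bath can be dropped. The spin in a transverse field is a counterexample for an
anharmonic bath. The coupling $\delta\,b^\dagger b$ with $\delta>0$ raises a bath
frequency and is a counterexample for a nonlinear coupling. The negative
entropies of Refs.~\cite{campi10} and \cite{campi09} arise with a spin bath and
with a nonlinear coupling, respectively.

A bath with a continuous spectrum is defined as a limit of finite baths. Whenever
the partition functions (\ref{eq:Z}) converge, the limiting free energy is again
nonincreasing, and (\ref{eq:main}) remains valid.

The result extends to all R\'enyi entropies. For a Gibbs state, the R\'enyi entropy
of order $\alpha>0$ is the mean of the thermodynamic entropy over the
temperatures between $T$ and $T/\alpha$ \cite{baez22}. For every order it is
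therefore at least as large for system plus bath as for the bath alone.

\subsection{Specific heat}

Combining (\ref{eq:SC}) and (\ref{eq:main}), we obtain for $T_1<T_2$
\begin{equation}
\label{eq:sum}
\int_{T_1}^{T_2}\frac{C(T)}{T}\,\mathrm{d}T\geq-S(T_1)\,.
\end{equation}
If $S$ vanishes at zero temperature, the integral of $C/T$ from zero to any
temperature is nonnegative. A window of negative specific heat must then be
preceded by a positive area that is at least as large, and it cannot begin at
$T=0$.

For the free particle with strong Drude damping, the negative window does extend
to $T=0$ \cite{hangg08,ingol09}. There the length $L$ of the confining box is
taken to be large before the temperature is lowered. The entropy then contains a
term $\ln L$, which makes room for the anomaly in (\ref{eq:sum}).

\section{Anharmonic oscillator}
\label{sec:anh}

We now specialize to the Caldeira-Leggett Hamiltonian
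\begin{equation}
\label{eq:CL}
H=\frac{P^2}{2M}+V(Q)+\sum_{k=1}^N\left[\frac{p_k^2}{2m_k}
+\frac{m_k\omega_k^2}{2}(q_k-Q)^2\right].
\end{equation}
We assume that $V$ is twice continuously differentiable, that $V''$ is
polynomially bounded, and that $V$ grows at least like a positive power of
$|Q|$. The thermal distribution of $Q$ then has moments of all orders. Convexity
is not required, so multiple wells are allowed.

\subsection{Finite bath}

For $\Omega>0$ let $H_\Omega$ be (\ref{eq:CL}) with the potential $M\Omega^2Q^2/2$,
and let $\sigma^2(T)$ be its thermal variance of $Q$. The normal mode
decomposition shows that $\mathrm{d}\sigma^2/\mathrm{d}T>0$. Define
\begin{equation}
\mathcal{F}_T[U]=-T\ln\frac{\Tr\,e^{-\beta[H_\Omega+U(Q)]}}{\Tr\,e^{-\beta H_\Omega}}\,,
\end{equation}
and let $U_v$ be the convolution of $U$ with a centered Gaussian of variance $v$.
We claim that, for bounded continuous $U$ and $T_1<T_2$,
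\begin{equation}
\label{eq:smear}
\mathcal{F}_{T_2}[U]\leq\mathcal{F}_{T_1}[U_v]\,,\qquad v=\sigma^2(T_2)-\sigma^2(T_1)\,.
\end{equation}

To see this, regard the $N+1$ normal modes of $H_\Omega$ as the bath of
Sec.~\ref{sec:osc}, with no further system. The coordinate $Q$ is linear in these
modes. For a real trigonometric polynomial
$U=\sum_\alpha\hat U_\alpha e^{i\xi_\alpha Q}$ put
\begin{equation}
W_T=\sum_\alpha\hat U_\alpha e^{-\xi_\alpha^2\sigma^2(T_2)/2}\,\mathcal{E}(i\xi_\alpha Q)\,.
\end{equation}
Since $\mathcal{E}(i\xi Q)=e^{i\xi Q+\xi^2\sigma^2(T)/2}$, we have $W_{T_2}=U$ and
$W_{T_1}=U_v$. Replacing $\mathcal{E}$ by $\mathcal{E}_R$ gives an admissible
family. Its norm is bounded uniformly in $R$, because
$\|\mathcal{E}_R(i\phi)\|\leq\exp(\sum_k\kappa_k^2|u_k|^2/2)$ for Hermitian $\phi$.
By H\"older's inequality the Dyson term of order $p$ is at most
$(\beta\|W_T\|)^p/p!$. The free energies therefore converge by (\ref{eq:clt}),
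and (\ref{eq:spinF}) yields (\ref{eq:smear}). Every bounded continuous function
is a pointwise limit of uniformly bounded trigonometric polynomials. Dominated
convergence in the Feynman-Kac formula \cite{simon79} then proves the claim.

We need the unbounded function $U=V-M\Omega^2Q^2/2$, for which
$\mathcal{F}_T[U]=F-F_\Omega$. Apply (\ref{eq:smear}) to
$\min\{\max\{U,-l\},l'\}$. Bound its right-hand side by the Gibbs variational
principle, using the Gibbs state of $H$ at $T_1$ as the trial state. Now let
$l'\to\infty$ and then $l\to\infty$. The left-hand side converges by dominated
and then monotone convergence in the Feynman-Kac formula. The trial value
converges because all moments of $Q$ are finite. The result is
\begin{equation}
(F-F_\Omega)(T_2)-(F-F_\Omega)(T_1)\leq\langle U_v-U\rangle_{T_1}
=\frac v2\langle U''\rangle_{T_1}+o(v)\,,
\end{equation}
with averages taken in the exact Gibbs state of (\ref{eq:CL}). Dividing by
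$T_2-T_1$ and letting $T_2\to T_1=T$, we find for every $\Omega>0$
\begin{equation}
\label{eq:allOmega}
S(T)\geq S_\Omega(T)+\frac12\frac{\mathrm{d}\sigma^2}{\mathrm{d}T}
\left[M\Omega^2-\langle V''\rangle_T\right].
\end{equation}

The mean curvature is positive. Otherwise (\ref{eq:allOmega}) would give
$S\geq S_\Omega$ for all $\Omega$, whereas $S_\Omega$ diverges for $\Omega\to0$
because the lowest normal frequency vanishes. We may therefore choose
$M\Omega^2=\langle V''\rangle_T$, which proves (\ref{eq:curv}). Equality holds for
every harmonic potential.

The bound is explicit. Let $\bar\omega_0\leq\dots\leq\bar\omega_N$ be the normal
frequencies of $H_\Omega$, and let $\eta(a)=a/(e^a-1)-\ln(1-e^{-a})$ be the entropy
of one oscillator. Then
\begin{equation}
S_\Omega=\sum_{k=0}^N\eta(\beta\bar\omega_k)-\sum_{k=1}^N\eta(\beta\omega_k)
\geq\eta(\beta\bar\omega_N)>0\,,
\end{equation}
where we used the interlacing $\bar\omega_{k-1}\leq\omega_k$ of the ordered
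frequencies. The ground states of $H$ and $H_\Omega$ are nondegenerate, so
(\ref{eq:curv}) can also be written as
\begin{equation}
\int_0^T\frac{C(T')}{T'}\,\mathrm{d}T'\geq
\int_0^T\frac{C_\Omega(T')}{T'}\,\mathrm{d}T'>0\,,
\end{equation}
with $\Omega$ fixed by the mean curvature at the upper limit. In this integrated
form, the positivity found for the harmonic oscillator in Ref.~\cite{ingol09}
holds for all the potentials considered here.

\subsection{Drude bath}

If $V''\leq M\Omega^2$ everywhere, (\ref{eq:allOmega}) shows that $F-F_\Omega$ is
nonincreasing for every finite bath. This property survives the continuum limit.
For Drude damping of strength $\gamma$, the known low-temperature entropy of the
oscillator \cite{ford05,hangg06} then gives
\begin{equation}
S(T)\geq\frac{\pi\gamma}{3\Omega^2}\,T+O(T^3)\,.
\end{equation}
No anharmonicity with curvature bounded from above can make the entropy vanish
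faster than linearly in the temperature.

\section{Density of states}
\label{sec:dos}

The inverse Laplace transform of (\ref{eq:Z}) can be negative, and it is not a
difference of two densities of states \cite{ingol09}. The actual difference does
have a definite sign once it is integrated. Let $E_0\leq E_1\leq\dots$ be the
levels of (\ref{eq:CL}) and $\varepsilon_0\leq\varepsilon_1\leq\dots$ those of the
bath alone, counted with multiplicity. We show that
\begin{equation}
\label{eq:levels}
E_n-E_0\leq\varepsilon_n-\varepsilon_0\quad\text{for all }n\,.
\end{equation}
The argument applies the contraction principle of Milman \cite{milma18} to the
bath marginal of the ground state.

Use the coordinates $x_k=m_k^{1/2}q_k$. Let
$\varphi_0(x)\propto\exp(-\sum_k\omega_kx_k^2/2)$ be the bath ground state,
$\psi_0(Q,x)>0$ the ground state of $H$, and $\mu(x)=\int\mathrm{d}Q\,\psi_0^2$. For
a positive square-integrable function $\zeta(Q)$, the normalized vectors
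$e^{-tH}\zeta\varphi_0$ converge to $\psi_0$ as $t\to\infty$. In the Feynman-Kac
formula for $\varphi_0^{-1}e^{-tH}\zeta\varphi_0$, the bath follows
Ornstein-Uhlenbeck paths $x_ke^{-\omega_k\tau}+y_k(\tau)$, where the law of $y$ does
not depend on $x$. The coupling is linear in these paths. For each $Q$, this
function is therefore a positive mixture of exponentials $e^{\lambda\cdot x}$.

This form is preserved by squaring and by integration over $Q$. Such mixtures
are log-convex, and their modulus at $x+ix'$ is bounded by their value at $x$.
Along a sequence $t\to\infty$ they converge almost everywhere to
$\mu/\varphi_0^2$. By convexity they are locally uniformly bounded, so Vitali's
theorem shows that the limit is smooth and log-convex. Thus
\begin{equation}
\label{eq:hess}
-\nabla^2\ln\mu\leq2\,\mathrm{diag}(\omega_k)=-\nabla^2\ln\varphi_0^2\,,
\end{equation}
where $\nabla^2$ denotes the Hessian matrix.

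We now use Caffarelli's contraction theorem \cite{caffa00} in its matrix form
\cite{chewi23}. If two smooth probability densities $\mu$ and $\nu$ with finite
second moments satisfy $-\nabla^2\ln\mu\leq\Gamma\leq-\nabla^2\ln\nu$ for a
constant positive definite matrix $\Gamma$, then a map $\mathcal{T}$ with
Lipschitz constant at most one transports $\mu$ to $\nu$. By (\ref{eq:hess}) this
applies to $\nu=\varphi_0^2$.

Let $u$ be a polynomial such that $u\varphi_0$ lies in the span of the lowest
$n+1$ bath states, and set $\Psi=u(\mathcal{T}(x))\psi_0$. Then
$\|\Psi\|=\|u\varphi_0\|$, and the ground state representation gives
\begin{equation}
\langle\Psi,(H-E_0)\Psi\rangle
=\frac12\int\mathrm{d}x\,\mu\,|\nabla(u\circ\mathcal{T})|^2
\leq\frac12\int\mathrm{d}x\,\varphi_0^2\,|\nabla u|^2
\leq(\varepsilon_n-\varepsilon_0)\|\Psi\|^2\,.
\end{equation}
These trial states form a space of dimension $n+1$, so (\ref{eq:levels}) follows
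from the min-max principle. Below any excitation energy, the coupled system has at
least as many states as the bath alone. This extends the frequency inequality
$\omega_-\leq\omega$ of Ref.~\cite{ingol09} to all levels, all finite baths, and
anharmonic potentials.

\section{Conclusions}

Attaching a quantum system linearly to a harmonic bath can lower the specific heat,
but it never lowers the entropy. This holds without any restriction on the
coupling strength and without solving the model. The specific heat anomalies of
all such systems are limited by (\ref{eq:sum}), and a negative entropy requires
an anharmonic bath or a nonlinear coupling. Among damped particles with a given
mean curvature of the potential, the harmonic oscillator has the least entropy.

The Hamiltonian (\ref{eq:H}) also describes atoms coupled by their electric dipoles
to the modes of a lossless cavity, with a mode cutoff and with the polarization
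energy included in $H_\mathrm{S}$. In this model the self-entropies of the atoms
always compensate a negative Casimir-Polder interaction entropy, as was suggested
on the basis of examples in Ref.~\cite{milto17}.

\begin{thebibliography}{99}
\bibitem{talkn20} P. Talkner and P. H\"anggi, Rev. Mod. Phys. \textbf{92}, 041002 (2020).
\bibitem{hangg08} P. H\"anggi, G.-L. Ingold, and P. Talkner, New J. Phys. \textbf{10}, 115008 (2008).
\bibitem{ingol09} G.-L. Ingold, P. H\"anggi, and P. Talkner, Phys. Rev. E \textbf{79}, 061105 (2009), arXiv:0811.3509.
\bibitem{ingol12} G.-L. Ingold, Eur. Phys. J. B \textbf{85}, 30 (2012).
\bibitem{spren13} B. Spreng, G.-L. Ingold, and U. Weiss, EPL \textbf{103}, 60007 (2013).
\bibitem{adami14} R. Adamietz, G.-L. Ingold, and U. Weiss, Eur. Phys. J. B \textbf{87}, 90 (2014).
\bibitem{ford05} G. W. Ford and R. F. O'Connell, Physica E \textbf{29}, 82 (2005).
\bibitem{hangg06} P. H\"anggi and G.-L. Ingold, Acta Phys. Pol. B \textbf{37}, 1537 (2006).
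\bibitem{campi09} M. Campisi, P. Talkner, and P. H\"anggi, J. Phys. A \textbf{42}, 392002 (2009).
\bibitem{campi10} M. Campisi, D. Zueco, and P. Talkner, Chem. Phys. \textbf{375}, 187 (2010).
\bibitem{milto17} K. A. Milton \emph{et al.}, \emph{Negative entropies in Casimir and Casimir-Polder interactions}, arXiv:1605.01073.
\bibitem{fried12} D. Friedan, A. Konechny, and C. Schmidt-Colinet, Phys. Rev. Lett. \textbf{109}, 140401 (2012).
\bibitem{imp26} \emph{Can a quantum impurity lose an infinite amount of entropy upon cooling?}, arXiv:2612.21074.
\bibitem{depal17} G. De Palma, D. Trevisan, and V. Giovannetti, Phys. Rev. Lett. \textbf{118}, 160503 (2017).
\bibitem{opena26} OpenAI, \emph{The entropy photon-number inequality}, preprint (September 2026), github.com/openai/math.
\bibitem{beigi26} S. Beigi and H. Mehrabi, \emph{From qubit tensorization to Gaussian optimizers in bosonic systems}, arXiv:2610.28902.
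\bibitem{gao26} Y. Gao and G. Adesso, \emph{Entanglement cost and classical capacity of multimode Gaussian states and channels}, arXiv:2611.22915.
\bibitem{frenk23} P. E. Frenkel, Quantum \textbf{7}, 1102 (2023).
\bibitem{suare91} A. Su\'arez and R. Silbey, J. Chem. Phys. \textbf{95}, 9115 (1991).
\bibitem{goder89} D. Goderis and P. Vets, Commun. Math. Phys. \textbf{122}, 249 (1989).
\bibitem{baez22} J. C. Baez, Entropy \textbf{24}, 706 (2022).
\bibitem{simon79} B. Simon, \emph{Functional Integration and Quantum Physics} (Academic Press, New York, 1979).
\bibitem{milma18} E. Milman, J. Spectr. Theory \textbf{8}, 669 (2018), arXiv:1508.00606.
\bibitem{caffa00} L. A. Caffarelli, Commun. Math. Phys. \textbf{214}, 547 (2000).
\bibitem{chewi23} S. Chewi and A.-A. Pooladian, C. R. Math. \textbf{361}, 1471 (2023).
\end{thebibliography}
\end{document}
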